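# Super-roughness of optimal domino tilings in a random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the domino tiling of largest weight on a large torus, when the weights have an independent Gaussian component and an otherwise arbitrary stationary law. Physicists have long predicted that its height function is super-rough, meaning that it fluctuates more than any multiple of the Gaussian free field. We prove a form of this prediction. After averaging over the magnetic field, the variance of the difference between the mean heights on opposite sides of a square is unbounded. For independent weights it follows that the variance of the number of southern dominoes in a square is not bounded by a multiple of its area. The disorder may be arbitrarily weak, and no exact solvability is used. The proof combines Gaussian estimates with a decomposition theorem for planar metrics. It does not give the predicted rate of divergence.

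*Keywords:* domino tiling, dimer covering, random environment, height function, super-roughness.

## 1. Introduction

A domino tiling is encoded by its height function. For deterministic weights, the height function in the unfrozen region is expected to fluctuate like a Gaussian free field. Chhita, Johansson and Young [8] formulate this expectation for the Aztec diamond. They also show that the local statistics there are those of the Gibbs measures indexed by a magnetic field. The free field has since been established for the Aztec diamond and for many other domains.

This paper asks what happens to the free field when the weights are random.

### 1.1. Super-roughness

Take a square of side $R$ and subtract the mean height on its bottom side from the mean height on its top side. For a free field, the variance of this difference is bounded in $R$.

The renormalization group analysis of Cardy and Ostlund [6] and of Toner and DiVincenzo [23] predicts that independent random weights generate a random tilt at every scale. The variance should then grow like $\log R$, and the variance of a single height like $(\log R)^2$. Gaussian variational calculations instead give fluctuations of free field size; see [13]. The two predictions disagree about whether this variance is bounded.

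We show that it is unbounded at zero temperature, on average over the magnetic field.

### 1.2. The method

Suppose that the variance were bounded. We average the optimal tiling over a very small amount of noise and examine how the averaged height responds to a change of field. At a suitable scale, the response must be almost exactly linear at most individual faces.

We then show that a planar optimization problem cannot respond in this way. If it did, we could build a fractional tiling of nearly optimal weight with a great deal of freedom to move. A little fresh noise would exploit that freedom and raise the expected optimal weight, although the law of the weights has not changed.

### 1.3. Previous work

Free field fluctuations for deterministic weights go back to Kenyon [18] and Kenyon, Okounkov and Sheffield [19]. See [4] for the Aztec diamond and [17] for lozenge tilings of polygons.

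For random weights, the evidence for super-roughness has been numerical. Ground states were computed in [25, 22], and positive temperatures were studied by domino shuffling in [21]. Duits and Van Peski [12] introduced an exactly solvable Aztec diamond with independent Gamma weights and analyzed its free energy and turning points. Weights that are constant along rows are treated in [5, 20] and are expected to belong to another universality class. Delocalization of surfaces whose disorder is not periodic in the height is proved in [9, 11]. We know of no earlier proof of super-roughness for a dimer model that is not exactly solvable.

Several ideas below come from elsewhere. Playing the gain from noise against an elastic cost is the argument of Larkin and of Imry and Ma, and our martingale bound is in the tradition of Aizenman and Wehr [1]. Lemma 4.4 adapts the width functions of Alberti, Csörnyei and Preiss [2]. The entropy argument in Lemma 4.3 is a form of local entropy averaging [16]. That planarity restricts independent families of curves is a theme of David and Kleiner [10]. The one substantial outside input is a theorem of Bourneuf and Pilipczuk [3], which builds on [7].

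## 2. Results

### 2.1. Definitions

Let $L\ge4$ be even, and colour the vertices of $\mathbb Z^2/L\mathbb Z^2$ black and white. Domino tilings are perfect matchings $M$, which we identify with their indicator functions on the edges. Write $\vec e$ for the unit vector along the edge $e$ from white to black. Its four values distinguish the four types of domino, one of which we call *southern*.

The weights are
$$g_e(B)=a_e+\sigma\xi_e+B\cdot\vec e .$$
Here $\sigma>0$, the $\xi_e$ are independent standard Gaussians, and $B\in\mathbb R^2$ is the *magnetic field*. The *background* $a$ is independent of $\xi$. We assume only that its law is invariant under colour-preserving translations and that $\mathbb E|a_e|\le\mu$, with $\mu$ and $\sigma$ independent of $L$. The main example is $a=0$.

Let $M(B)$ be the almost surely unique maximizer of $\langle g(B),M\rangle$, and let $F(B)$ be the maximum. Thus $M(B)$ is the zero-temperature limit of the dimer model with edge weights $e^{g_e/T}$. The functions
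$$\varphi_L(B)=L^{-2}\,\mathbb E F(B)$$
are convex, smooth and uniformly Lipschitz.

For a set $Q$ of vertices, the *current* in $Q$ is
$$J(Q)=\sum_e M_e(B)\,\vec e,$$
where the sum runs over edges whose left or lower endpoint is in $Q$. For $1\le R\le L$, put
$$\mathcal V_L(R,B)=\frac1{R^2L^2}\sum_z\operatorname{Var}J\big(z+[0,R)^2\big),$$
with $z$ ranging over the torus and $\operatorname{Var}J=\mathbb E|J-\mathbb EJ|^2$.

We normalize the height so that its increment across $e$ is $M_e-\frac14$. Up to signs and deterministic constants, the two coordinates of $J/R$ are then the differences of mean height between opposite sides of the square. So $\mathcal V_L$ is the variance discussed in Section 1.1. In particular, $\mathcal V_L(L,B)$ is the variance of the height change around the torus.

### 2.2. Fluctuations of the height function

**Theorem 2.1.** *Let $U$ be the open disc of radius $20(\mu+\sigma)$ about the origin. Then*
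$$\lim_{L\to\infty}\ \max_{1\le R\le L}\ \int_U\mathcal V_L(R,B)\,dB=\infty .$$

The same phenomenon occurs in any open set of fields over which the slope varies in two directions. We write $\partial\varphi$ for the subdifferential.

**Theorem 2.2.** *Suppose that $\varphi_L\to\varphi$ along a sequence of values of $L$. Let $U$ be a bounded open set such that $\partial\varphi(U)$ has positive area. Then, along this sequence, at least one of the following holds:*
$$\sup_{R\ge1}\ \limsup_{L}\int_U\mathcal V_L(R,B)\,dB=\infty,\qquad\qquad \limsup_L\int_U\mathcal V_L(L,B)\,dB=\infty .$$

### 2.3. Southern dominoes

**Corollary 2.3.** *Suppose that the $a_e$ are i.i.d., and let $U$ be as in Theorem 2.1. Then Theorem 2.1 remains true if $J(Q)$ is replaced by the number of southern dominoes whose left or lower endpoint is in $Q$.*

These results are weaker than the full prediction. They concern zero temperature, they involve an average over $B$, and they give no rate. In particular, we do not prove the $(\log R)^2$ law.

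### 2.4. Overview of the paper

Section 3 contains the Gaussian estimates and derives a linear response from the negation of Theorem 2.2. Section 4 is deterministic and contains the planar arguments. Section 5 combines the two. Section 6 explains where the restrictions come from.

## 3. Gaussian estimates

By scaling we may take $\sigma=1$. Throughout Sections 3 and 4 we assume that Theorem 2.2 fails. Thus, along the given sequence and for some $V<\infty$,
$$\limsup_L\int_U\mathcal V_L(R,B)\,dB\le V\quad\text{for every }R,\qquad \limsup_L\int_U\mathcal V_L(L,B)\,dB\le V. \tag{3.1}$$
The constants $C,c>0$ depend only on $V$, $U$ and $\varphi$. Unlabelled norms are $\ell^2$ norms.

### 3.1. Fractional matchings and filters

A *fractional matching* is a nonnegative function $p$ on the edges that sums to one at every vertex. By the Birkhoff–von Neumann theorem it is an average of perfect matchings, so
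$$\langle g(B),p\rangle\le F(B).$$

For a function $u$ on the faces, let $\nabla u(e)$ be its value to the left of $\vec e$ minus its value to the right. Then $\nabla u$ sums to zero at every vertex, and $\nabla^*\nabla=-\Delta$ is the Laplacian on faces. Its symbol is
$$\lambda(q)=4\sin^2(q_1/2)+4\sin^2(q_2/2),\qquad q\in(-\pi,\pi]^2 .$$
We use the unitary Fourier transform. Put
$$h_p=(-\Delta)^{-1}\nabla^*p,\qquad \tau(p)=L^{-2}\sum_ep_e\vec e,$$
where $h_p$ has mean zero. On the faces of $\mathbb Z^2$, the function $h_p(x)+\tau(p)^\perp\cdot x$ has gradient $p-\frac14$. It is the height function of $p$.

A *filter* is a real convolution operator $\kappa$ on face functions with $\hat\kappa(0)=0$. Set $\Gamma_\kappa=\nabla(-\Delta)^{-1}\kappa^*$. Then
$$\Gamma_\kappa^*\nabla u=\kappa u,\qquad \Gamma_\kappa^*p=\kappa h_p,$$
and the nonzero eigenvalues of $\Gamma_\kappa\Gamma_\kappa^*$ are the nonzero values of $|\hat\kappa|^2/\lambda$. We call $\kappa$ *admissible* if $|\hat\kappa|^2\le\lambda$.

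For a random fractional matching $p$, define
$$\mathcal N(\kappa,p)=L^{-2}\Big(\sum_{q\ne0}\frac{|\hat\kappa(q)|^2}{\lambda(q)}+\mathbb E\|\kappa h_p\|^2\Big).$$
This is convex in $p$. By the Cauchy–Schwarz inequality,
$$\mathbb E\langle\Gamma_\kappa\Gamma_\kappa^*\xi,p\rangle\le L^2\mathcal N(\kappa,p). \tag{3.2}$$

**Lemma 3.1.** *Let $\psi$ be a bounded nonincreasing function that is constant near $0$. For large $L$, every filter with $|\hat\kappa(q)|^2\le\lambda(q)\psi(|q|)$ satisfies*
$$\int_U\mathcal N(\kappa,M(B))\,dB\le C\int_0^5\psi(r)\,r\,dr .$$

*Proof.* Let $j(x)=J(\{x\})$ and $S(q)=\mathbb E|\hat j(q)-\mathbb E\hat j(q)|^2$. Parseval's identity gives
$$\mathcal V_L(R,B)=\frac1{R^2L^2}\sum_qS(q)\,\Big|\sum_{x\in[0,R)^2}e^{iq\cdot x}\Big|^2 .$$
The inner sum has modulus at least $R^2/4$ when $|q|\le1/R$.

Since $\nabla^*M$ is the discrete curl of $j$, we have $\lambda|\hat h_M|^2\le|\hat j|^2$. Translation invariance gives $\mathbb E\hat j(q)=0$ for $0<|q|<1$. Hence (3.1) implies, for large $L$ and uniformly in $r$ bounded away from zero,
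$$L^{-2}\int_U\sum_{0<|q|\le r}\big(1+\lambda(q)\,\mathbb E|\hat h_{M(B)}(q)|^2\big)\,dB\le Cr^2 . \tag{3.3}$$
For $r\ge1$ this follows simply from $\|j\|^2\le2L^2$. To finish, write $\psi$ on $[0,5]$ as a mixture of indicators of intervals $[0,r]$. ∎

Let $\mathsf m_w$ denote averaging over a box of side $w$. For integers $w\ge1$ and $t\ge2$, put $\kappa_{w,t}=\mathsf m_w-\mathsf m_{tw}$. Then
$$|\hat\kappa_{w,t}(q)|\le C\min\{tw|q|,\ 1,\ (w|q|)^{-1}\}.$$
So $s\kappa_{w,t}$ is admissible when $stw\le c$. Moreover, for fixed $w,t$ and large $L$, Lemma 3.1 gives
$$\int_U\mathcal N(\kappa_{w,t},M(B))\,dB\le C\log t . \tag{3.4}$$

### 3.2. The gain from fresh noise

At a given field $B$, the *excess* of a random fractional matching is
$$\mathcal E(p)=L^{-2}\,\mathbb E\big[F(B)-\langle g(B),p\rangle\big]\ge0 .$$
The next lemma says that a fractional matching of small excess cannot have many independent ways to move.

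**Lemma 3.2.** *Let $p$ be a random fractional matching, $\chi_i\ge0$ finitely many random functions on the faces, and $A_i$ random sets of faces. All of them may depend on the weights. Suppose that, for constants $C_1,D,n,w$:*

- *$\sum_i\chi_i\le C_1$ and $\sum_i|\nabla\chi_i|\le Dp$;*
- *$\chi_i\ge1$ on $A_i$, and each $A_i$ is covered by $n$ boxes of side $w$.*

*If $tw\le L$ and $s\kappa_{w,t}$ is admissible, with $s>0$, then*
$$L^{-2}\,\mathbb E\sum_i|A_i|\le2\sqrt n\,\Big[\frac{C_1}t+2Dw\Big(\frac{\mathcal E(p)}s+s\,\mathcal N(\kappa_{w,t},p)\Big)\Big].$$

*Proof.* Write $\kappa=s\kappa_{w,t}$, $\Gamma=\Gamma_\kappa$ and $g=g(B)$. Let $\gamma',\gamma''$ be standard Gaussian vectors on the faces, independent of each other and of everything else. Put
$$\gamma=\Gamma^*\xi+(I-\Gamma^*\Gamma)^{1/2}\gamma''.$$
Then $\gamma$ is standard Gaussian and independent of $\xi-\Gamma\gamma$. Therefore $g'=g-\Gamma\gamma+\Gamma\gamma'$ has the same law as $g$.

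Let $f=\sum_i\operatorname{sign}\langle\gamma',\kappa\chi_i\rangle\,\chi_i$. Since $p+\nabla f/D$ is a fractional matching,
$$\mathbb EF(B)\ge\mathbb E\langle g',\,p+\nabla f/D\rangle .$$
By the symmetry $\gamma'\to-\gamma'$, the terms $\langle g-\Gamma\gamma,\nabla f\rangle$ and $\langle\Gamma\gamma',p\rangle$ have mean zero. Also, $\mathbb E\langle\Gamma\gamma,p\rangle$ is the left side of (3.2). Hence
$$\sqrt{2/\pi}\ \mathbb E\sum_i\|\kappa\chi_i\|\le DL^2\big(\mathcal E(p)+\mathcal N(\kappa,p)\big).$$

The nonnegative function $\mathsf m_w\chi_i$ has mass at least $|A_i|$ on a set of at most $4nw^2$ faces. So $\|\mathsf m_w\chi_i\|\ge|A_i|/(2w\sqrt n)$. On the other hand, $\|\mathsf m_{tw}\chi_i\|\le\|\chi_i\|_1/(tw)$, and $\sum_i\|\chi_i\|_1\le C_1L^2$. Substituting these bounds proves the lemma. ∎

### 3.3. Linear response at most faces

For $K>1$, let $\mathcal B=\{0,\ e_1,\ e_2,\ \pm Ke_1,\ \pm Ke_2\}$, where $e_1,e_2$ are the coordinate vectors. This set has seven elements.

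**Proposition 3.3.** *There is a constant $C_0\ge1$, depending only on $V,U,\varphi$, with the following property. Fix $K>1$, $\rho\in(0,1)$, numbers $u_0,\dots,u_m>0$ and integers $t_0,\dots,t_m\ge2$. Then there exist:*

- *$\delta>0$ and $L$, with $\delta$ as small and $\delta L$ as large as we wish;*
- *a field $B$, and a symmetric matrix $H$ with $\|H\|,\|H^{-1}\|\le C_0$;*
- *strictly positive random fractional matchings $p_b$, $b\in\mathcal B$, and a random set $X$ of faces with $\mathbb E|X|\ge L^2/2$;*

*such that the following hold.*

(a) *At the field $B$, $\ \mathcal E(p_b)\le C_0(1+|b|^2)\delta^2$.*

(b) *Put $w_j=\lceil u_j/\delta\rceil$ and $\nu_j=\sum_b\mathcal N(\kappa_{w_j,t_j},p_b)/\log t_j$. Then $\nu_0+\frac1m\sum_{j=1}^m\nu_j\le C_0$.*

(c) *Let $Y_b$ be a function on the faces of $\mathbb Z^2$ with $\nabla Y_b=p_b-p_0$. For all $x,x'$ in the periodic lift of $X$,*
$$\big|Y_b(x)-Y_b(x')-\delta\,(Hb)^\perp\cdot(x-x')\big|\le\rho\,(1+\delta|x-x'|).$$

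*Proof.* **Step 1: the Hessian.** Let $J(B)$ be the current in the whole torus, so that $D\varphi_L=L^{-2}\mathbb EJ$. Gaussian integration by parts gives
$$\partial_{B_i}\mathbb EJ=\mathbb E\Big[(J-\mathbb EJ)\sum_e\xi_e\,(\vec e)_i\Big].$$
The last sum has variance $L^2$. Thus $|D^2\varphi_L|^2\le2\mathcal V_L(L,B)$, and (3.1) gives $\varphi\in W^{2,2}(U)$.

Monge–Ampère measures are weakly continuous under locally uniform convergence of convex functions [14]. Mollifying $\varphi$, we conclude that its Monge–Ampère measure in $U$ is $\det D^2\varphi\,dB$. By hypothesis this measure is nonzero.

We now apply Alexandrov's theorem [24, Theorem 14.25]. It gives a compact set $U_1\subset U$ of positive area at each point of which
$$\partial\varphi(B+v)=D\varphi(B)+H(B)v+o(|v|),\qquad \|H(B)\|,\ \|H(B)^{-1}\|\le C .$$
Also $D\varphi_L\to D\varphi$ almost everywhere. Hence, for every sufficiently small $\delta$ and then all sufficiently large $L$, at least half of $U_1$ satisfies
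$$|D\varphi_L(B+\delta b)-D\varphi_L(B)-\delta H(B)b|\le\rho\delta/4\qquad(b\in\mathcal B). \tag{3.5}$$

**Step 2: the scale.** Let $s_k=2^{-k}$. Define filters by
$$\hat\kappa_k=\min\{\sqrt\lambda,\ s_k\},\qquad \hat\theta_k=(\hat\kappa_k^2-\hat\kappa_{k+1}^2)^{1/2}.$$
Since $\kappa_1$ is admissible, we may write
$$\xi=\xi^0+\sum_{k\ge1}\Gamma_{\theta_k}\gamma_k ,$$
with independent Gaussian vectors, the $\gamma_k$ being standard. Let $\mathcal F_k$ be generated by $a,\xi^0,\gamma_1,\dots,\gamma_{k-1}$. The remainder $\zeta_k=\xi-\mathbb E[\xi\mid\mathcal F_k]$ has covariance $\Gamma_{\kappa_k}\Gamma_{\kappa_k}^*$.

For a square-integrable variable $Z$, put $T_kZ=\mathbb E[Z\gamma_k\mid\mathcal F_k]$. The variables $\langle T_kZ,\gamma_k\rangle$ are projections of $Z$ onto mutually orthogonal spaces of centred variables. Bessel's inequality and (3.1) therefore show that the numbers
$$v_k=L^{-2}\int_U\mathbb E\|T_kJ(B)\|^2\,dB$$
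satisfy $\sum_kv_k\le C$.

Let $\eta>0$ be small and $k_0$ large. Since $\sum1/k=\infty$, there is $k_1$, independent of $L$, such that
$$kv_k\le\eta\quad\text{for some }k\in[k_0,k_1].$$
Take $L$ large in terms of all the parameters, including $k_1$, and fix such a $k$. Set
$$\delta=s_k\sqrt k,\qquad p_b=\mathbb E[M(B+\delta b)\mid\mathcal F_k],\qquad y_b=h_{p_b}-h_{p_0}.$$

The $p_b$ are strictly positive. Indeed, $\zeta_k$ has full support in the range of $\nabla$. If $f$ is the face to the left of $e$, then adding a large multiple of $\nabla1_f$ to the weights forces $e$ into the optimal matching.

Gaussian integration by parts gives
$$\theta_ky_b=T_k\big(F(B+\delta b)-F(B)\big)=\delta\int_0^1T_k\big(b\cdot J(B+t\delta b)\big)\,dt .$$
Split $y_b=y_b^>+y_b^<$ into the Fourier modes with $\lambda\ge s_k^2$ and those with $\lambda<s_k^2$. On the first set, $\hat\theta_k^2=\frac34s_k^2$. Consequently
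$$\int_{U_1}L^{-2}\,\mathbb E\|y_b^>\|^2\,dB\le CK^2kv_k\le CK^2\eta . \tag{3.6}$$
Jensen's inequality with (3.3), and then with (3.1), gives
$$\int_{U_1}L^{-2}\,\mathbb E\|\nabla y_b^<\|^2\,dB\le Cs_k^2=\frac{C\delta^2}k,\qquad \int_{U_1}\mathbb E|\tau(p_b)-D\varphi_L(B+\delta b)|^2\,dB\le\frac C{L^2}. \tag{3.7}$$
Finally, Lemma 3.1 gives
$$\int_{U_1}\mathcal N(\kappa_k,M(B+\delta b))\,dB\le Cs_k^2k=C\delta^2 . \tag{3.8}$$

**Step 3: the field.** By Markov's inequality we can choose $B\in U_1$ satisfying (3.5) at which all the integrands in (3.6)–(3.8) obey the stated bounds, with a larger $C$. By (3.4) and Jensen's inequality, we can require (b) at the same time. The number of conditions is fixed, so the constants do not depend on $K$, $m$ or $\rho$. Put $H=H(B)$.

To prove (a), use $\mathbb E\langle g(B),p_b\rangle=\mathbb E\langle g(B)-\zeta_k,\,M(B+\delta b)\rangle$ to write
$$\mathcal E(p_b)=\big[\varphi_L(B)-\varphi_L(B+\delta b)+\delta b\cdot D\varphi_L(B+\delta b)\big]+L^{-2}\,\mathbb E\langle\zeta_k,M(B+\delta b)\rangle .$$
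By convexity and (3.5), the bracket is at most $C(1+|b|^2)\delta^2$. Since $\mathbb E[\zeta_k\mid a,\xi]=\Gamma_{\kappa_k}\Gamma_{\kappa_k}^*\xi$, the last term is at most $C\delta^2$ by (3.2) and (3.8).

To prove (c), let $\mathcal M$ be the Hardy–Littlewood maximal operator, which is bounded on $\ell^2$. We use the standard inequality (see [15])
$$|u(x)-u(x')|\le C|x-x'|\,\big(\mathcal M|\nabla u|(x)+\mathcal M|\nabla u|(x')\big).$$
If $|\tau(p_b)-D\varphi_L(B+\delta b)|>\rho\delta/8$ for some $b$, let $X$ be empty. Otherwise let $X$ be the set of faces at which, for every $b$,
$$|y_b^>|\le\rho/2,\qquad \mathcal M|\nabla y_b^<|\le c\rho\delta .$$
Up to a constant, $Y_b(x)=y_b(x)+(\tau(p_b)-\tau(p_0))^\perp\cdot x$. So (c) follows from (3.5). By (3.6), (3.7) and Chebyshev's inequality, $\mathbb E|X|\ge L^2/2$ once $\eta$ is small enough and $k_0$ and $L$ are large enough. ∎

## 4. Planar geometry

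In this section we fix a realization of the objects in Proposition 3.3 with $X\ne\varnothing$. We assume that $\rho\le1/(4C_0)$ and that $\delta L$ is large. All walks are in the dual graph, whose vertices are the faces.

### 4.1. Two metrics

Define the fractional matchings
$$p^\flat=\tfrac13(p_0+p_{e_1}+p_{e_2}),\qquad p^\sharp=\tfrac17\sum_{b\in\mathcal B}p_b .$$
Let $d_0$ and $d$ be the path metrics in which crossing $e$ has length $3p^\flat_e$ and $7p_e^\sharp$, respectively. Then $d_0\le d$.

Each $Y_b$ is $1$-Lipschitz for $d$, and the map $Y=(Y_{e_1},Y_{e_2})$ is $2$-Lipschitz for $d_0$. Apply Proposition 3.3(c) with $b=e_i$ and $b=Ke_i$, and note that $\sum_{b\in\mathcal B}b=e_1+e_2$. For $x,x'$ in the lift of $X$, this gives
$$\delta|x-x'|\le C\big(|Y(x)-Y(x')|+\rho\big),\qquad \delta|x-x'|\le C\,\frac{d(x,x')+\rho}K, \tag{4.1}$$
and
$$|Y(x)-Y(x')|+\Big|\sum_b\big(Y_b(x)-Y_b(x')\big)\Big|\le C\Big(\frac{d(x,x')}K+\rho\Big). \tag{4.2}$$

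Taking $x'-x$ to be a period in (4.1), we see that every noncontractible closed walk has $d_0$-length at least $c\delta L$. So the graph induced on any $d_0$-ball of radius $10$ lifts isomorphically to the plane. We identify such a ball with a lift. In particular it is planar, and the increments of $Y_b$ on it are well defined.

A step of a walk is *forward* if it crosses an edge $e$ from the right of $\vec e$ to the left, and *backward* otherwise. Let $\alpha(\omega)$ be the sum of $\pm p_0(e)$ along the walk $\omega$, with the plus sign on forward steps.

The sum around a single vertex of $\mathbb Z^2$ is $\pm1$, so $\alpha$ is an integer on every closed walk in the plane. Hence, if $\omega$ joins $y$ to $y'$ and has $d$-length at most $1/2$, then
$$d_0(y,y')\ge|\alpha(\omega)| . \tag{4.3}$$

### 4.2. Hubs

Let $\mathcal P$ be a totally ordered partition of the vertices of a graph with edge lengths. A part $P'$ is *$\ell$-reachable* from a part $P$ if some path of length at most $\ell$ joins $P$ to $P'$ and meets no part smaller than $P'$.

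**Theorem 4.1** (Bourneuf and Pilipczuk [3]). *Let $G$ be a finite edge-weighted graph with no $K_h$ minor, and let $R>0$. Its vertices have a totally ordered partition into parts of diameter at most $R$ with the following property. For every $\ell>R$, at most $c(h,\ell/R)$ parts are $\ell$-reachable from any given part, where $c(h,\ell/R)$ depends only on $h$ and $\ell/R$.*

Graphs on the torus have no $K_8$ minor. Set $N=4200$. For $R\le1/(2N)$, apply the theorem to $d_0$. Let $\mathcal W(P)$ be the set of parts that are $2NR$-reachable from $P$. Then $|\mathcal W(P)|\le c_0$ for an absolute constant $c_0$.

Choose a point in each part $P$. The *hub* of $P$ is the closed $d_0$-ball of radius $3R$ about that point. For a face $x$, let $\pi(x)$ be the smallest part within $d_0$-distance $R$ of $x$.

Fix $\varepsilon\in(0,1)$. We call $x\in X$ *bad at scale $R$* if there are three parts in $\mathcal W(\pi(x))$ with pairwise disjoint hubs $H_1,H_2,H_3$, and a walk $\omega$ staying within $d_0$-distance $1$ of $x$, such that:

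1. $\omega$ starts in $H_1$, ends in $H_3$, visits $H_2$, and has no other vertex in $H_1\cup H_3$;
2. $|Y-Y(x)|\le\varepsilon R$ on $\omega$.

**Lemma 4.2.** *Suppose that $\rho\le\varepsilon R$. For each part $P$, the bad points with $\pi(x)=P$ can be covered by $C/\varepsilon$ boxes of side $\lceil\varepsilon R/\delta\rceil$.*

*Proof.* There are at most $c_0^3$ triples of hubs, so we may fix one. Among the corresponding bad points, take a maximal family $x_1,\dots,x_n$ whose $Y$-values are more than $4\varepsilon R$ apart. Their walks $\omega_1,\dots,\omega_n$ are vertex-disjoint. The $Y$-values on two different walks differ by at least $2\varepsilon R$.

Suppose that $n\ge2$. Contract $H_1$, $H_3$ and the interior of each $\omega_i$ to single vertices. We obtain a plane graph containing $K_{2,n}$. Label the walks in their cyclic order. Each face of this $K_{2,n}$ is bounded by $H_1$, $H_3$ and two consecutive walks.

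Both $\omega_1$ and $\omega_{1+\lfloor n/2\rfloor}$ visit $H_2$. They are therefore joined inside $H_2$ by a path of $d_0$-length at most $6R$. This path avoids $H_1$ and $H_3$, so it meets at least $1+\lfloor n/2\rfloor$ of the walks. Passing from one walk to another takes $d_0$-length at least $\varepsilon R$. Hence $n\le14/\varepsilon$.

By maximality, every bad point for this triple has its $Y$-value within $4\varepsilon R$ of some $Y(x_i)$. By (4.1), it lies within Euclidean distance $C\varepsilon R/\delta$ of $x_i$. ∎

### 4.3. Forward walks

Given $K$, $\Lambda\ge1$ and $m$, put
$$R_j=\frac{K^{1-j}}{2N\Lambda}\quad(1\le j\le m+1),\qquad r=R_{m+1}.$$
Let $A$ be the set of points of $X$ that are bad at no more than $m/200$ of the scales $R_1,\dots,R_m$.

Call an edge $e$ *near* if its $d$-length is at most $r$ and one of its two faces is within $d$-distance $r$ of $A$. Let $\Lambda'=20N\Lambda$. We give a step across $e$ the *score*

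- $(\Lambda1_{\{e\text{ near}\}}-1)\,7p_e^\sharp$ if it is forward;
- $-\Lambda'\,7p_e^\sharp$ if it is backward.

The score of a walk is the sum of the scores of its steps.

**Lemma 4.3.** *Given $\varepsilon$, there is $K\ge1/\varepsilon$ such that for each $\Lambda$ there is $m$ with the following property. If $\rho\le r$, then every walk of positive score has $d$-length less than $NR_1$. The numbers $K$ and $m$ depend only on $(\varepsilon,C_0)$ and $(K,\Lambda)$, respectively.*

*Proof.* We take $K$ to be a large multiple of $21$. Suppose that a walk has positive score and $d$-length $\ell\ge NR_1$. Parametrize it by $d$-length. Let $T\subset[0,\ell]$ be the set of times spent on near edges, and $T_-$ the set of times spent on backward steps. Positivity of the score gives
$$|T|\ge\ell/\Lambda,\qquad |T_-|\le|T|/(20N).$$
For each $t\in T$, choose a point $x(t)\in A$ within $d$-distance $2r$ of both ends of the step taken at time $t$. We will show that these points are bad too often.

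**Step 1: regular intervals.** For $1\le j\le m+1$, divide $[0,\infty)$ into consecutive intervals of length $NR_j$. Each interval of level $j\le m$ has $K$ children of level $j+1$. Call an interval $I$ that has $|T\cap I|>0$ *regular* if

- every child contains at least a fraction $1/(2K)$ of $T\cap I$; and
- $|T_-\cap I|\le|T\cap I|/(2N)$.

Choose $t$ uniformly from $T$, and independently choose $j$ uniformly from $\{1,\dots,m\}$. Let $\mathsf H_j$ be the entropy of the level-$j$ interval containing $t$. We have
$$\mathsf H_1\le\log\frac{2\ell}{NR_1},\qquad \mathsf H_{m+1}\ge\log\frac{|T|}{NR_{m+1}},$$
and therefore
$$\sum_{j=1}^m\big(\log K-\mathsf H_{j+1}+\mathsf H_j\big)\le\log(2\Lambda).$$
If $I$ violates the first condition, the conditional entropy of the child is at most $\log K-c_K$, where $c_K>0$ depends only on $K$. So for $m$ large, the first condition fails for the interval containing $t$ with probability at most $1/2$. The second fails with probability at most $1/10$, by Markov's inequality.

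Thus the level-$j$ interval containing $t$ is regular with probability at least $2/5$.

**Step 2: the walk on a regular interval.** Let $I$ be regular of level $j$, and write $R=R_j$. Every vertex visited during $I$ is within $d$-distance $(N+2)R/K$ of $A$.

Let $y,y'$ each be either such a vertex or a point $x(t)$ with $t\in T\cap I$. By (4.2) and the Lipschitz bounds,
$$|Y(y)-Y(y')|+\Big|\sum_b\big(Y_b(y)-Y_b(y')\big)\Big|\le\frac{CR}K\le\varepsilon R . \tag{4.4}$$
The last inequality is our condition on $K$.

Now let $y,y'$ be visited at times $t<t'$ in $I$, and let $\omega$ be the part of the walk between them. Its forward length minus its backward length equals
$$7\alpha(\omega)+\sum_b\big(Y_b(y')-Y_b(y)\big).$$
This difference is at least $t'-t-R$, because $|T_-\cap I|\le R/2$. From (4.3) and (4.4) we obtain
$$d_0(y,y')\ge\frac{t'-t}7-R . \tag{4.5}$$

**Step 3: three hubs.** Divide $I$ into seven equal intervals $I_1,\dots,I_7$. Each of them contains a vertex time, since it contains a child that meets $T$, and near edges are shorter than children. Let $P_i$ be the smallest part, at scale $R$, within $d_0$-distance $2R$ of a vertex visited during $I_i$.

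At least one of the following holds:

(i) $P_{i-1},P_{i+1}\le P_i$ for some $2\le i\le6$;

(ii) $P_1\ge P_2\ge P_3\ge P_4$;

(iii) $P_7\ge P_6\ge P_5\ge P_4$.

Indeed, if (i) fails, then $P_4\le P_5$ forces (iii), while $P_4>P_5$ forces (ii). Define $(i;i',i'')$ to be $(i;i-1,i+1)$, $(1;2,4)$ or $(7;6,4)$ in the three cases.

Let $t\in T$ lie in the middle third of $I_i$, and put $x=x(t)$. We claim that $x$ is bad at scale $R$.

First, $P_{i'}$ and $P_{i''}$ belong to $\mathcal W(\pi(x))$. To reach $P_{i'}$, go from $\pi(x)$ to $x$, then to the walk, then along the walk into $I_{i'}$, and finally to $P_{i'}$. This path has length at most $2NR$. It stays within distance $2R$ of the vertices visited during $I_i,\dots,I_{i'}$. By the ordering in (i)–(iii), it meets no part smaller than $P_{i'}$. The same argument applies to $P_{i''}$. Of course $\pi(x)\in\mathcal W(\pi(x))$.

Each of the three parts $\pi(x),P_{i'},P_{i''}$ is within distance $2R$ of a vertex of the walk, which we call its anchor. The anchors can be taken at a time within $r$ of $t$, at a time in $I_{i'}$, and at a time in $I_{i''}$. These times are at least $NR/21-r\ge199R$ apart.

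Each hub contains its anchor and lies within distance $6R$ of it. If two hubs intersected, (4.5) would put their anchor times within $91R$ of each other. So the hubs are disjoint. Again by (4.5), every visit to a hub during $I$ occurs within time $49R$ of its anchor.

Label the hubs $H_1,H_2,H_3$ in order of time. The part of the walk from its last visit to $H_1$ during $I$ until its first visit to $H_3$ during $I$ satisfies condition 1 in the definition of a bad point. It satisfies condition 2 by (4.4). This proves the claim.

**Step 4: counting.** The middle third of $I_i$ consists of $K/21$ children, so it contains at least a fraction $1/42$ of $T\cap I$. Thus $x(t)$ is bad at scale $R_j$ with probability at least
$$\frac25\cdot\frac1{42}>\frac1{200}.$$
This is impossible, because $x(t)\in A$ for every $t$. ∎

**Lemma 4.4.** *Under the assumptions of Lemma 4.3, there is a function $G$ on the faces, with $0\le G\le1$, such that $\tilde p=p^\sharp+\nabla G/7$ is a fractional matching and*
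$$\Lambda\,1_{\{e\text{ near}\}}\,p^\sharp_e\le\tilde p_e\le(1+\Lambda')\,p_e^\sharp .$$

*Proof.* Let $G(y)$ be the supremum of the scores of the walks ending at $y$, including the empty walk. By Lemma 4.3, $0\le G\le\Lambda NR_1\le1$. Extending a walk by a forward or a backward step across $e$ gives
$$(\Lambda1_{\{e\text{ near}\}}-1)\,7p_e^\sharp\le\nabla G(e)\le\Lambda'\,7p_e^\sharp .$$
These are the required inequalities, and they show that $\tilde p\ge0$. Adding a gradient does not change the sums at the vertices. ∎

## 5. Proofs of the results

### 5.1. Proof of Theorem 2.2

Assume (3.1). We choose the parameters in the following order, where $C_0$ is the constant of Proposition 3.3.

1. Choose $\varepsilon$ small, as required in Step 1 below.
2. Choose $K$ by Lemma 4.3.
3. Choose $\Lambda$ large, as required in Step 2 below.
4. Choose $m$ by Lemma 4.3. This determines $R_1,\dots,R_m$ and $r$.
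5. Put $r'=r/\Lambda$ and $\rho=\min\{r',1/(4C_0)\}$.

Apply Proposition 3.3 with
$$u_j=\varepsilon R_j,\quad t_j=\lceil1/\varepsilon\rceil\quad(1\le j\le m),\qquad u_0=r'.$$
The integer $t_0$ is specified in Step 2 and depends only on $C_0$. We take $\delta$ so small that $w_j\le2u_j/\delta$ for all $j$.

On the event $X=\varnothing$, all sets and functions constructed below are taken to be empty or zero, and $\tilde p=p^\sharp$. The partitions range over a finite set, so they can be chosen measurably.

**Step 1: few points are bad.** Fix $R=R_j$. For each part $P$, let
$$\chi_P(y)=\Big(1-\frac{d_0(y,\pi^{-1}(P))}R\Big)_+ ,$$
with $\chi_P=0$ if $\pi^{-1}(P)$ is empty.

Suppose that $\chi_P(y)>0$. Then there is $x$ with $\pi(x)=P$ and $d_0(x,y)<R$. The path from $y$ through $x$ to $P$ stays within distance $R$ of $x$, so it meets no part smaller than $P$. Hence $P$ is $2R$-reachable from the part containing $y$. It follows that at most $c_0$ of the $\chi_P$ are nonzero at $y$, and that
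$$\sum_P\chi_P\le c_0,\qquad \sum_P|\nabla\chi_P|\le\frac{6c_0}R\,p^\flat .$$

Let $A_P$ be the set of bad points with $\pi(x)=P$. By Lemma 4.2, we may apply Lemma 3.2 with
$$p=p^\flat,\quad n=C/\varepsilon,\quad w=w_j,\quad t=t_j,\quad s=\delta .$$
The filter is admissible because $stw\le4R_1$, which is small for large $\Lambda$.

Proposition 3.3(a) gives $\mathcal E(p^\flat)\le C\delta^2$. This constant does not depend on $K$, since $p^\flat$ involves only $b=0,e_1,e_2$. We obtain
$$L^{-2}\,\mathbb E\,\#\{x\text{ bad at scale }R_j\}\le C\sqrt\varepsilon\,(1+\nu_j\log t_j).$$
By Proposition 3.3(b), the average of the right side over $j$ is at most $C\sqrt\varepsilon\log(2/\varepsilon)$. Choose $\varepsilon$ so that this is at most $1/800$. Markov's inequality then gives $\mathbb E|X\setminus A|\le L^2/4$. Hence
$$\mathbb E|A|\ge L^2/4 . \tag{5.1}$$

**Step 2: the contradiction.** Let $\tilde p$ be given by Lemma 4.4, and put $p=(\tilde p+p^\sharp)/2$.

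Since $\tilde p\le(1+\Lambda')p^\sharp$, we can write $p^\sharp$ as a convex combination of $\tilde p$, with coefficient $1/(1+\Lambda')$, and another fractional matching. The excess is affine and nonnegative. Thus $\mathcal E(\tilde p)\le(1+\Lambda')\mathcal E(p^\sharp)$, and
$$\mathcal E(p)\le C\Lambda K^2\delta^2 . \tag{5.2}$$
Up to a constant, $h_p=h_{p^\sharp}+G/14$, and $0\le G\le1$. So Proposition 3.3(b) gives
$$\mathcal N(\kappa_{w_0,t_0},p)\le C\log t_0 . \tag{5.3}$$

Divide the torus into boxes $Q$ of side $w_0$, allowing smaller rectangles in one row and one column. Define
$$\chi_Q(y)=\Big(1-\frac{d(y,A\cap Q)}{r'}\Big)_+ ,$$
with $\chi_Q=0$ if $A\cap Q$ is empty. By (4.1), two points of $A$ at $d$-distance at most $2r'$ are at Euclidean distance at most $Cw_0$. Hence at most $C_1$ of these functions are nonzero at any face, where $C_1$ is an integer depending only on $C_0$. Take $t_0=16C_1$.

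Suppose that $\nabla\chi_Q(e)\ne0$. Then one face of $e$ is within $d$-distance $r$ of $A$, and there are two cases.

- If $7p_e^\sharp\le r$, then $e$ is near, so $|\nabla\chi_Q(e)|\le7p_e^\sharp/r'\le7\tilde p_e/(\Lambda r')$.
- If $7p_e^\sharp>r=\Lambda r'$, then $|\nabla\chi_Q(e)|\le1\le7p_e^\sharp/(\Lambda r')$.

Therefore
$$\sum_Q|\nabla\chi_Q|\le\frac C{\Lambda r'}\,p .$$

Apply Lemma 3.2 to the sets $A\cap Q$, with $n=1$, $w=w_0$, $t=t_0$ and $s=\sqrt\Lambda\,\delta$. The filter is admissible for large $\Lambda$, because $stw\le2t_0r$. Using (5.1)–(5.3) and $w_0\le2r'/\delta$, we find
$$\frac14\le\frac18+\frac C{\Lambda\delta}\Big(\frac{\Lambda K^2\delta^2}{\sqrt\Lambda\,\delta}+\sqrt\Lambda\,\delta\Big)\le\frac18+\frac{CK^2}{\sqrt\Lambda}.$$
The constant $C$ does not depend on $\Lambda$, and $K$ was chosen before $\Lambda$. For large $\Lambda$ this is a contradiction. ∎

### 5.2. Proof of Theorem 2.1

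Suppose that the maximum stays bounded along some sequence of values of $L$. Passing to a subsequence, we may assume that $\varphi_L\to\varphi$ locally uniformly.

The largest value of $\sum_{e\in M}B\cdot\vec e$ is $L^2|B|_\infty/2$, attained by a brickwork tiling. Hence
$$\big|\varphi(B)-\tfrac12|B|_\infty\big|\le2(\mu+\sigma).$$
Let $|v|\le1/8$. On the boundary of $U$, the function $\varphi(B)-v\cdot B$ is at least
$$\Big(\frac{20}{2\sqrt2}-\frac{20}8-2\Big)(\mu+\sigma)>2(\mu+\sigma)\ge\varphi(0).$$
It therefore has a minimum inside $U$, so $v\in\partial\varphi(U)$. Thus $\partial\varphi(U)$ has positive area, and we have contradicted Theorem 2.2. ∎

### 5.3. Proof of Corollary 2.3

Each coordinate of $J(Q)$ is the difference between the counts of two types of domino. So $\operatorname{Var}J(Q)$ is at most twice the sum of the variances of the four counts.

A quarter turn about a white vertex preserves the law of $a+\sigma\xi$ and rotates $B$. It permutes the four types cyclically, and it maps $R\times R$ arrays of parallel edges to such arrays. After summing over positions and integrating over the disc $U$, the four variances are therefore equal. The corollary now follows from Theorem 2.1. ∎

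## 6. Discussion on height fluctuations

The formula in the proof of Lemma 3.1 gives $\mathcal V_L(R,B)\ge(R/L)^2\mathcal V_L(L,B)$. So Theorem 2.1 remains true with the maximum restricted to $R\le\epsilon L$, for any fixed $\epsilon>0$. The large fluctuations are therefore visible in squares much smaller than the torus.

The prediction is that both alternatives in Theorem 2.2 hold, with $\mathcal V_L(R,B)$ of order $\log R$. Our argument does not decide between the alternatives, and it cannot reach this rate. Section 4 needs linearity at individual faces. The price is the factor $k$ in (3.6), which reflects the logarithmic variance of a free field at a point. The contradiction then comes only from the divergence of $\sum1/k$.

The average over the field is used to compare $M(B)$ with $M(B+\delta b)$, and to find a point where the limiting energy has a nondegenerate Hessian. It would be interesting to treat $B=0$, or a fixed point of the Aztec diamond.

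Zero temperature is used in Proposition 3.3(a), where averaged tilings are shown to have excess of order $\delta^2$. At positive temperature the entropy makes this false, as it must, since the dimer model without disorder does have free field fluctuations. Super-roughness at positive temperature for general independent weights remains open.
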